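\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{d_{convex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hF}{\widehat{F}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title{Dimension-free second order Poincar\'e inequalities\\ for Poisson functionals in the convex distance}
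\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the convex distance between a vector of Poisson functionals and a Gaussian vector by a covariance error and three integrated moments of difference operators, of the kind that appear in the known bounds for smooth test functions. The constant is absolute; in particular, it does not depend on the dimension. The inequality can be evaluated as soon as the difference operators have moments of order $2+\eps$. We also show that three of the six terms in the convex distance bound of Schulte and Yukich can be deleted, and that their factor $m^5$ can be lowered to $m$. The proof uses a Gaussian interpolation whose mean and covariance depend on the Poisson process, together with a maximal Poincar\'e inequality. Applications are given to functionals in growing dimension and to Boolean models with heavy-tailed grains.
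\end{abstract}

\section{Introduction and main results}

\subsection{Overview}

A second order Poincar\'e inequality, in the terminology of Chatterjee \cite{Chatterjee}, controls the distance of a functional from the Gaussian law through its first two derivatives. On the Poisson space the derivatives are difference operators. Let $\eta$ be a Poisson process on a measurable space $\XX$ with $\sigma$-finite intensity measure $\lambda$. For a Poisson functional $F=F(\eta)$ put
$$
D_xF:=F(\eta+\delta_x)-F(\eta),\qquad D^2_{x,y}F:=D_y(D_xF),\qquad x,y\in\XX,
$$
and write $F\in\dom D$ if $\E F^2+\E\int(D_xF)^2\,\lambda(\dint x)<\infty$. Last, Peccati and Schulte \cite{LPS} bounded the Wasserstein distance between a standardized $F$ and a Gaussian variable by three integrated moments of $DF$ and $D^2F$. For the Kolmogorov distance they needed six.

Schulte and Yukich \cite{SY} treated centered vectors $F=(F_1,\dots,F_m)$ with components in $\dom D$. Let $N_\Sigma$ be a centered Gaussian vector with positive definite covariance matrix $\Sigma=(\sigma_{ij})$. Building on \cite{PZ}, they bounded the $d_2$- and $d_3$-distances between $F$ and $N_\Sigma$, which use smooth test functions, in terms of $\gamma_0:=\sum_{i,j}|\sigma_{ij}-\Cov(F_i,F_j)|$ and
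\begin{align*}
\gamma_1^2&:=\sum_{i,j=1}^m\int_{\XX^3}\|D^2_{x_1,y}F_i\,D^2_{x_2,y}F_i\|_{L^2}\,\|D_{x_1}F_j\,D_{x_2}F_j\|_{L^2}\,\lambda^3(\dint(x_1,x_2,y)),\\
\gamma_2^2&:=\sum_{i,j=1}^m\int_{\XX^3}\|D^2_{x_1,y}F_i\,D^2_{x_2,y}F_i\|_{L^2}\,\|D^2_{x_1,y}F_j\,D^2_{x_2,y}F_j\|_{L^2}\,\lambda^3(\dint(x_1,x_2,y)),\\
\gamma_3&:=\sum_{i=1}^m\int_\XX\E|D_xF_i|^3\,\lambda(\dint x).
\end{align*}
Their main theorem \cite[Theorem 1.2]{SY} concerns the convex distance
$$
\dc(Y,Z):=\sup\{|\PP(Y\in A)-\PP(Z\in A)|:A\subseteq\R^m\text{ convex and Borel}\}.
$$
It states that
\begin{equation}\label{eq:SY}
\dc(F,N_\Sigma)\le941\,m^5\max\{\|\Sigma^{-1/2}\|_{op},\|\Sigma^{-1/2}\|_{op}^3\}\max\{\gamma_0,\gamma_1,\dots,\gamma_6\},
\end{equation}
where the further terms $\gamma_4,\gamma_5,\gamma_6$ involve moments of the difference operators up to order six.

Later work suggests three directions in which to improve \eqref{eq:SY}. The first is the order of the moments. Trauthwein showed that moments of order $2+\eps$ suffice for $m=1$ \cite{T1} and for the $d_2$- and $d_3$-distances \cite{T2}. The corresponding problem for $\dc$ is left open in the introduction of \cite{T2}.

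The second is the number of terms. For $m=1$ the Kolmogorov bound was shortened in \cite{LRPY,T1,TY}. The latest version, due to Trauthwein and Yukich \cite[Theorem 2.1]{TY}, has five terms besides the variance error, and three of them do not occur in the Wasserstein bound.

The third is the dimension. The convex distance bounds for Gaussian and binomial input in \cite{NPY,KP} contain powers of $m$, as \eqref{eq:SY} does. For sums of independent vectors, Bentkus \cite{Bentkus} obtained the factor $m^{1/4}$ in front of the third moments (see also \cite{Raic}) and asked whether it is needed. Ling \cite{Ling} recently removed it, and Zhilova \cite{Zhilova} proved dimension-free bounds for such sums in terms of moments of any order $q\in[3,4]$. Both proofs rely on splitting the sum into independent blocks.

In this paper we make all three improvements simultaneously, for general Poisson functionals.

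\subsection{Statement of main results}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms, and $\|X\|_{L^k}:=(\E\|X\|^k)^{1/k}$. Throughout this subsection, $F=(F_1,\dots,F_m)$ is a vector of centered Poisson functionals in $\dom D$, the matrix $\Sigma$ is positive definite, and $\hF:=\Sigma^{-1/2}F$. For $p\in[1,2]$ define
\begin{align*}
\zeta_0&:=\|\Cov(\hF)-I\|_{HS},\\
\zeta_{1,p}&:=\bigg(\int_\XX\bigg(\int_\XX\|D^2_{x,y}\hF\|_{L^{2p}}\|D_x\hF\|_{L^{2p}}\,\lambda(\dint x)\bigg)^p\lambda(\dint y)\bigg)^{1/p},\\
\zeta_{2,p}&:=\bigg(\int_\XX\bigg(\int_\XX\|D^2_{x,y}\hF\|_{L^{2p}}^2\,\lambda(\dint x)\bigg)^p\lambda(\dint y)\bigg)^{1/p},\\
\zeta_3&:=\int_\XX\E\min\{\|D_x\hF\|^2,\|D_x\hF\|^3\}\,\lambda(\dint x).
\end{align*}

\begin{theo}\label{thm:main}
There is an absolute constant $C$ such that, for all $m\in\N$, all $F$ and $\Sigma$ as above, and all $p\in[1,2]$,
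\begin{equation}\label{eq:main}
\dc(F,N_\Sigma)\le C\,(\zeta_0+\zeta_{1,p}+\zeta_{2,p}+\zeta_3).
\end{equation}
\end{theo}

Note that $\zeta_3\le\int\E\|D_x\hF\|^{q}\,\lambda(\dint x)$ for every $q\in[2,3]$. The terms $\zeta_{1,p}$ and $\zeta_{2,p}$ are rotation invariant versions of terms in \cite[Theorem 1]{T2}. For $\Sigma=I$, each term in \eqref{eq:main} is at most its coordinatewise counterpart there. Hence the $d_3$-bound of \cite{T2}, multiplied by an absolute constant, also bounds $\dc$, which settles the problem left open in that paper. As far as we know, \eqref{eq:main} is new even for $m=1$ and $p=2$. In that case it says that the terms of the Wasserstein bound in \cite[Theorem 2.1]{TY} also control the Kolmogorov distance.

The same proof gives a bound in the original quantities of \cite{SY}.

\begin{theo}\label{thm:gamma}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:gamma1}
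\dc(F,N_\Sigma)\le C\big(\zeta_0+m\|\Sigma^{-1}\|_{op}(\gamma_1+\gamma_2)+\zeta_3\big)
\end{equation}
and
\begin{equation}\label{eq:gamma2}
\dc(F,N_\Sigma)\le C\,m\max\{\|\Sigma^{-1/2}\|_{op}^2,\|\Sigma^{-1/2}\|_{op}^3\}\max\{\gamma_0,\gamma_1,\gamma_2,\gamma_3\}.
\end{equation}
\end{theo}

Thus $\gamma_4$, $\gamma_5$ and $\gamma_6$ can be deleted from \eqref{eq:SY}. The remaining factor $m$ comes only from converting Euclidean norms into sums over coordinates.

In high dimensions it can be better to use moments of order larger than three. For $q\in[3,4]$ let
$$
\zeta_{4,q}:=\bigg(\int_\XX\E\|D_x\hF\|^q\,\lambda(\dint x)\bigg)^{1/(q-2)}.
$$

\begin{theo}\label{thm:q}
Let $p\in[1,2]$.
\begin{itemize}
\item[(a)] For $q\in[3,10/3)$ there is a constant $C_q$, depending only on $q$, such that
$$
\dc(F,N_\Sigma)\le C_q\,(\zeta_0+\zeta_{1,p}+\zeta_{2,p}+\zeta_{4,q}).
$$
\item[(b)] For every $q\in[3,4]$ the same inequality holds with $C_q$ replaced by $Cm$, where $C$ is absolute.
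\end{itemize}
\end{theo}

For $m=1$, $p=2$ and $q=4$, part (b) is, up to the constant, the unmarked Kolmogorov bound of \cite[Theorem 2.1]{TY} without its last two terms. For independent sums, the analogue of (a) holds up to $q=4$ by \cite{Zhilova}. We have not been able to prove (a) for $q\in[10/3,4]$. We also make no attempt to compute the constants.

\subsection{Examples and applications}

The constant in Theorem \ref{thm:main} cannot be replaced by one that tends to zero as $m\to\infty$. To see this, let $s\in\N$ and let $F_1,\dots,F_m$ be independent standardized Poisson variables with parameters $s,m^2s,\dots,m^2s$. Then $\zeta_0=\zeta_{1,p}=\zeta_{2,p}=0$ and $\zeta_3\le2/\sqrt s$ for $\Sigma=I$, whereas $\dc(F,N_I)\ge\PP(F_1=0)\ge1/(e\sqrt s)$.

The next result covers a scaling that is common in stochastic geometry, and it allows the dimension to grow with the intensity.

\begin{coro}\label{cor:intensity}
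Let $\lambda(\XX)=s\in[1,\infty)$, $\Cov(F)=I$ and $p\in(1,2]$. Suppose that there are $a,b\ge1$ and a measurable $g:\XX^2\to[0,1]$ such that, for all $i$ and almost all $x,y$,
$$
\|D_xF_i\|_{L^{2p}}\le\frac a{\sqrt s},\qquad\|D^2_{x,y}F_i\|_{L^{2p}}\le\frac{a\,g(x,y)}{\sqrt s},\qquad\int_\XX g(x',y)\,\lambda(\dint x')\le b.
$$
Then $\dc(F,N_I)\le Ca^3b\,m^{3/2}s^{1/p-1}$ with an absolute constant $C$. If $p=2$, then also $\dc(F,N_I)\le c\,m^{5/4+\eps}s^{-1/2}$ for every $\eps>0$, where $c$ depends only on $a$, $b$ and $\eps$.
\end{coro}

In particular, fourth moments give the rate $s^{-1/2}$, for which \cite[Corollary 1.4]{SY} assumes moments of order $6+\eps$.

Our last example is the vector of intrinsic volumes of a Boolean model. In \cite[Theorem 4.2]{SY} the convex distance requires fourth moments of the typical grain. We obtain the same rate from third moments, and a slower rate from moments of any order above two; see Subsection \ref{sec:Boolean}.

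\subsection{Proof techniques}

Suppose that $\Cov(F)=I$. We write $F$ as the Skorohod integral of $u=-DL^{-1}F$ and pass from $F$ to a Gaussian vector along
$$
(1-t)F+\int_0^tR_s\,\dint s+\Gamma_t^{1/2}N,\qquad t\in[0,1],
$$
where $N$ is an independent standard Gaussian vector. At time $t$ a threshold $\kappa_t$ separates small from large values of $(D_xF,u_x)$. The drift $R_t$ is the Skorohod integral of the large part of $u$, so only small differences appear when we integrate by parts. The covariance matrix $\Gamma_t$ is random and follows the fluctuations of the small part of $\int u_x\otimes D_xF\,\lambda(\dint x)$. This cancels a second order error that would otherwise have to be paid on every dyadic time scale. The device is related to the freezing of coefficients in stochastic differential equations, as in \cite{FP}.

To keep $\Gamma_t$ positive definite we must control the fluctuations for all thresholds at once. This is done by a maximal Poincar\'e inequality (Proposition \ref{prop:max}). Its proof carries over to the Poisson space an idea of Pisier \cite{Pisier} and of Ivanisvili, van Handel and Volberg \cite{IVV}: one tests the gradient against fresh independent noise.

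The remaining error is the pairing of the gradient of the test function with a deterministic vector field, in the spirit of Bonis \cite{Bonis}. We bound it by the asserted terms plus a small multiple of $\dc(F,N)$, and then solve the resulting inequality, as in \cite{Goetze,SY}. For this step the test functions are smoothed by different amounts in different directions. Such smoothing was introduced by Ling \cite{Ling}, and Lemma \ref{lem:smooth} is essentially contained in \cite[Section 3]{Ling}.

\subsection{Structure of the paper}

Section \ref{sec:aux} contains the smoothing lemmas, some Gaussian estimates and the maximal Poincar\'e inequality. The main results are proved in Section \ref{sec:proofs} and the applications in Section \ref{sec:appl}. The Appendix states the facts from Malliavin calculus that we use.

From now on $N,N',N''$ are standard Gaussian vectors in $\R^m$, independent of each other and of $\eta$, and $\E'$ is the expectation over these vectors only. We write $\varphi$ for their density and $\|\cdot\|_\varphi$ for the norm in $L^2(\varphi)$ or $L^2(\varphi;\R^m)$. The letter $C$ denotes constants that may change from line to line and are absolute unless stated otherwise.

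\section{Smoothing and a maximal Poincar\'e inequality}\label{sec:aux}

\subsection{Smoothing lemmas for the $\dc$-distance}

Let $\vartheta>1/4$ and $\eps>0$, and let $e_1,\dots,e_m$ be an orthonormal basis of $\R^m$. Define $\Lambda$ by $\Lambda e_i=i^\vartheta e_i$, and put $\cB:=\{v:\|\Lambda v\|\le1\}$. For a non-empty compact convex set $A$ let
\begin{equation}\label{eq:hA}
h^A(v):=\int_0^1\1\{v\in A+s\eps\cB\}\,\dint s=\Big(1-\eps^{-1}\min_{v'\in A}\|\Lambda(v-v')\|\Big)_+.
\end{equation}
This function is Lipschitz, and almost everywhere
\begin{equation}\label{eq:gradh}
\|\Lambda^{-1}\nabla h^A\|\le\eps^{-1}\1_{(A+\eps\cB)\setminus A}.
\end{equation}

\begin{lemm}\label{lem:smooth}
There is a constant $C_\vartheta$, depending only on $\vartheta$, such that $\PP(N\in(A+\eps\cB)\setminus A)\le C_\vartheta\eps$ for all $A$ as above, and such that every random vector $Y$ satisfies
$$
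\dc(Y,N)\le\sup_A|\E h^A(Y)-\E h^A(N)|+C_\vartheta\eps.
$$
\end{lemm}

\begin{proof}
Write $A\ominus B:=\{v:v+B\subseteq A\}$. If $A\subseteq\R^k$ is convex and $B$ is the centered ball of radius $r$, then $(A+B)\setminus A$ and $A\setminus(A\ominus B)$ have standard Gaussian measure at most $4k^{1/4}r$; see \cite{Ball} and \cite[Proposition 1.1 and Theorem 1.2]{Raic}.

For $j\ge0$ let $B_j$ be the centered ball of radius $\eps2^{-j\vartheta}$ in $E_j:=\operatorname{span}\{e_i:2^j\le i<2^{j+1}\}$. Applying the above bound to the sections parallel to $E_j$, we see that the operations $A\mapsto A+B_j$ and $A\mapsto A\ominus B_j$ change the Gaussian measure of a convex set in $\R^m$ by at most $4\eps2^{j(1/4-\vartheta)}$. Both operations preserve convexity. Moreover, $\eps\cB\subseteq\sum_jB_j$ and $A\ominus(B+B')=(A\ominus B)\ominus B'$. Summing over $j$ shows that $(A+\eps\cB)\setminus A$ and $A\setminus A^-$, where $A^-:=A\ominus\eps\cB$, have Gaussian measure at most $C_\vartheta\eps$.

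By inner regularity, the supremum defining $\dc$ may be restricted to compact convex sets. The second assertion now follows from $\1_{A^-}\le h^{A^-}\le\1_A\le h^A\le\1_{A+\eps\cB}$, where $h^\emptyset:=0$.
\end{proof}

For Theorem \ref{thm:q}(b) we use instead the classical smoothing lemma, in the form of \cite[Lemma 2.2]{SY}.

\begin{lemm}\label{lem:classical}
For every random vector $Y$ independent of $N$ and every $c\in(0,1)$,
$$
\dc(Y,N)\le\frac43\,\dc(\sqrt{1-c}\,Y+\sqrt c\,N,\,N)+\frac{20}{\sqrt2}\,m\,\frac{\sqrt c}{1-c}.
$$
\end{lemm}

\subsection{Bounds for Gaussian kernels}

For bounded measurable $f:\R^m\to\R$ and $c>0$ put $f_c(v):=\E f(v+\sqrt cN)$. Differentiating the Gaussian density and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:heat}
\|\nabla f_c(v)\|\le c^{-1/2}\|f\|_\infty,\qquad\|\Hess f_c(v)\|_{HS}\le\sqrt2\,c^{-1}\|f\|_\infty.
\end{equation}
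For $v\in\R^m$ define the functions $\cE_v:=\exp(\langle v,\cdot\rangle-\|v\|^2/2)$ and $\cR_v:=\cE_v-1-\langle v,\cdot\rangle$. Then $\E\cR_v(N)=0$ and $\E\cR_v(N)\cR_{v'}(N)=e^{\langle v,v'\rangle}-1-\langle v,v'\rangle$. Hence, for $\|v\|\le4$ and unit vectors $e$,
\begin{equation}\label{eq:ER}
\|\cE_v\|_\varphi\le C,\qquad\|\cR_v\|_\varphi\le C\|v\|^2,\qquad\Big\|\frac{\dint}{\dint s}\Big|_{s=0}\cR_{v+se}\Big\|_\varphi\le C\|v\|.
\end{equation}

For a symmetric matrix $B$ with $\|B\|_{HS}\le1/4$, let $k_B$ be the density of $N_{I+B}$ divided by $\varphi$. In particular, $k_0=1$.

\begin{lemm}\label{lem:kB}
For any two such matrices, $\|k_B-k_{B'}\|_\varphi\le C\|B-B'\|_{HS}$.
\end{lemm}

\begin{proof}
Let $B_s:=B+s(B'-B)$ for $s\in[0,1]$. A Gaussian integration gives
$$
f(s,t):=\E k_{B_s}(N)k_{B_t}(N)=\det(I-B_sB_t)^{-1/2}=\exp\bigg(\sum_{n\ge1}\frac{\tr((B_sB_t)^n)}{2n}\bigg).
$$
The trace of a product of two or more matrices is bounded by the product of their Hilbert--Schmidt norms. So the exponent is bounded by $C$, its first partial derivatives by $C\|B-B'\|_{HS}$, and its mixed second derivative by $C\|B-B'\|_{HS}^2$. It remains to note that $\|k_B-k_{B'}\|_\varphi^2=\int_0^1\int_0^1\partial_s\partial_tf(s,t)\,\dint s\,\dint t$.
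\end{proof}

\subsection{A maximal Poincar\'e inequality}

The constants in the following inequality do not depend on the number of functionals.

\begin{prop}\label{prop:max}
Let $X_1,\dots,X_n$ be centered integrable Poisson functionals with values in a separable Hilbert space, and let $X_0:=0$. Suppose that $G',G''$ are non-negative measurable functions of $(\eta,y)$ with
$$
\sum_{i=1}^n\|D_y(X_i-X_{i-1})\|\le G'_y+G''_y,\qquad\PP\otimes\lambda\text{-a.e.}
$$
Then
$$
\E\max_{j\le n}\|X_j\|\le2\,\E\int G'_y\,\lambda(\dint y)+4\bigg(\E\int(G''_y)^2\,\lambda(\dint y)\bigg)^{1/2}.
$$
\end{prop}

\begin{proof}
Assume that the right-hand side is finite. Conditioning on the restriction of $\eta$ to a set of finite measure commutes with $D_y$ for $y$ in that set, and it does not increase the two norms on the right-hand side. By martingale convergence we may therefore assume that $\lambda(\XX)<\infty$. By projection we may also assume that the Hilbert space has finite dimension.

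Choose Poisson functionals $H_1,\dots,H_n$ with $\sum_j\|H_j\|\le1$ and $\sum_j\langle X_j,H_j\rangle=\max_j\|X_j\|$. Apply the covariance identity \eqref{eq:cov} to $H_j$ and to coordinatewise truncations of $X_j$. Since $DX_j\in L^1(\PP\otimes\lambda)$, dominated convergence yields
$$
\E\max_j\|X_j\|=\int_0^1\E\int\sum_j\langle D_yX_j,P_sD_yH_j\rangle\,\lambda(\dint y)\,\dint s.
$$
Fix $s\in(0,1)$, let $\eta^{(s)}$ and $\xi$ be as in \eqref{eq:Ps}, and put $\hat\xi:=\xi-(1-s)\lambda$. By the Mecke formula for $\xi$, the integrand at $s$ equals
\begin{equation}\label{eq:fresh}
\frac1{1-s}\E\sum_j\Big\langle\int D_yX_j\,\hat\xi(\dint y),H_j(\eta^{(s)}+\xi)\Big\rangle\le\frac1{1-s}\E\max_j\Big\|\int D_yX_j\,\hat\xi(\dint y)\Big\|.
\end{equation}
Here $D_yX_j$ is evaluated at $\eta$, which is independent of $\xi$.

Split $D_y(X_i-X_{i-1})=g'_{y,i}+g''_{y,i}$ in the proportion $G'_y:G''_y$. Then $\sum_i\|g'_{y,i}\|\le G'_y$ and $\sum_i\|g''_{y,i}\|\le G''_y$. The terms $g'_{y,i}$ contribute at most $2\,\E\int G'_y\,\lambda(\dint y)$ to \eqref{eq:fresh}.

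For the other terms, condition on $\eta$ and give each point $y$ of $\xi$ an independent mark, equal to $i$ with probability $\pi_{y,i}:=\|g''_{y,i}\|/\sum_k\|g''_{y,k}\|$. Points for which the denominator vanishes are discarded. The points with marks $1,\dots,n$ form independent Poisson processes $\xi_1,\dots,\xi_n$, with compensated versions $\hat\xi_i$. Therefore
$$
M_j:=\sum_{i\le j}\int\pi_{y,i}^{-1}g''_{y,i}\,\hat\xi_i(\dint y),\qquad j\le n,
$$
is a martingale, where $0/0:=0$. It satisfies
$$
\E[M_j\mid\eta,\xi]=\sum_{i\le j}\int g''_{y,i}\,\hat\xi(\dint y),\qquad\E[\|M_n\|^2\mid\eta]=(1-s)\int\Big(\sum_i\|g''_{y,i}\|\Big)^2\lambda(\dint y).
$$
By the inequalities of Jensen and Doob, the terms $g''_{y,i}$ contribute at most $2(1-s)^{-1/2}(\E\int(G''_y)^2\,\lambda(\dint y))^{1/2}$ to \eqref{eq:fresh}. Integrating over $s$ gives the result.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

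\subsection{Reduction to an abstract bound}

Let $F$ be a centered vector with components in $\dom D$ and with $\Cov(F)=I$. Put
$$
z_x:=D_xF,\qquad u_x:=-D_xL^{-1}F,\qquad w_x:=(z_x,u_x)\in\R^{2m},
$$
$$
r_x:=\|w_x\|,\qquad r_{x,y}:=\|D_yw_x\|,\qquad G_y:=\int r_{x,y}(r_x+r_{x,y})\,\lambda(\dint x).
$$
Note that $D_yw_x=D_xw_y$ and $\E\int r_x^2\,\lambda(\dint x)<\infty$. By \eqref{eq:chaos1} and \eqref{eq:chaos2},
\begin{equation}\label{eq:iso}
F=\delta(u),\qquad\E\int u_x\otimes z_x\,\lambda(\dint x)=I,\qquad\E\int\langle v,u_x\rangle^2\,\lambda(\dint x)\le\|v\|^2,\quad v\in\R^m.
\end{equation}

\begin{prop}\label{prop:core}
Let $\alpha\in[1,2]$, $\beta\in(0,1]$ and $\psi(r):=\min\{(r/\beta)^\alpha,(r\wedge1)/\beta\}$. Assume that
\begin{equation}\label{eq:hyp}
\E\int\min\{G_y/\beta,(G_y/\beta)^2\}\,\lambda(\dint y)\le1\qquad\text{and}\qquad\E\int r_x^2\,\psi(r_x)\,\lambda(\dint x)\le1.
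\end{equation}
\begin{itemize}
\item[(a)] If $\alpha<4/3$, then $\dc(F,N)\le C_\alpha\beta$, where $C_\alpha$ depends only on $\alpha$.
\item[(b)] For every $\alpha\in[1,2]$ we have $\dc(F,N)\le Cm\beta$.
\end{itemize}
\end{prop}

We will often use that $\psi$ is non-decreasing and that $\psi(r)/r^\alpha$ is non-increasing.

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:gamma} and \ref{thm:q}]
We may assume that $\zeta_0\le1/4$. Let $\widetilde F:=\Cov(\hF)^{-1/2}\hF$. Affine invariance and Lemma \ref{lem:kB} give
$$
\dc(F,N_\Sigma)=\dc(\hF,N)\le\dc(\widetilde F,N)+C\zeta_0.
$$
We check \eqref{eq:hyp} for $\widetilde F$, using $\|\Cov(\hF)^{-1/2}\|_{op}\le2$.

Let $\eta'$ equal $\eta$ with probability $1/2$. Otherwise let it equal $\eta^{(s)}+\xi$ as in \eqref{eq:Ps}, with $s$ uniform on $[0,1]$. Let $\eta''$ be a conditionally independent copy of $\eta'$ given $\eta$. Both processes have the law of $\eta$. Mehler's formula \eqref{eq:Mehler} shows that $r_x\le2\,\E[\|D_x\widetilde F(\eta')\|\mid\eta]$ and $r_{x,y}\le2\,\E[\|D^2_{x,y}\widetilde F(\eta')\|\mid\eta]$. Hence
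\begin{equation}\label{eq:Gbound}
G_y\le4\,\E\bigg[\int\|D^2_{x,y}\widetilde F(\eta')\|\big(\|D_x\widetilde F(\eta'')\|+\|D^2_{x,y}\widetilde F(\eta'')\|\big)\,\lambda(\dint x)\,\bigg|\,\eta\bigg].
\end{equation}
The inequalities of Jensen, Minkowski and Cauchy--Schwarz give $\|G\|_{L^p(\PP\otimes\lambda)}\le16(\zeta_{1,p}+\zeta_{2,p})$.

Alternatively, bound each norm in \eqref{eq:Gbound} by $2\|\Sigma^{-1}\|_{op}^{1/2}$ times the sum of the absolute values of the corresponding differences of $F_1,\dots,F_m$. By expanding the square and applying the Cauchy--Schwarz inequality, we see that
$$
\E\int\bigg(\int|D^2_{x,y}F_i(\eta')|\,|D_xF_j(\eta'')|\,\lambda(\dint x)\bigg)^2\lambda(\dint y)
$$
is at most the $(i,j)$-th summand of $\gamma_1^2$. The same argument applies to $\gamma_2$. Summing the $m^2$ square roots yields $\|G\|_{L^2(\PP\otimes\lambda)}\le16m\|\Sigma^{-1}\|_{op}(\gamma_1+\gamma_2)$. Since $\min\{r,r^2\}\le r^p$, the first condition in \eqref{eq:hyp} holds as soon as $\beta$ is at least one of these two bounds.

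Next let $\Psi(r):=r^2\psi(r)$. The function $r\mapsto\int_0^r\Psi(s)s^{-1}\,\dint s$ is convex and lies between $\Psi/4$ and $\Psi/2$. So \eqref{eq:Mehler} and Jensen's inequality give $\E\Psi(\|u_x\|)\le2\,\E\Psi(\|z_x\|)$. As $\Psi(\sqrt2r)\le4\Psi(r)$, it follows that $\E\Psi(r_x)\le12\,\E\Psi(\|z_x\|)$. The second condition in \eqref{eq:hyp} therefore holds if $\alpha=1$ and $\beta\ge C\zeta_3$. It also holds if $\alpha=q-2$ and $\beta\ge C\zeta_{4,q}$.

If the resulting $\beta$ exceeds one, there is nothing to prove. Otherwise Proposition \ref{prop:core} yields \eqref{eq:main}, \eqref{eq:gamma1} and Theorem \ref{thm:q}. Finally, \eqref{eq:gamma2} follows from \eqref{eq:gamma1} because $\zeta_0\le\|\Sigma^{-1}\|_{op}\gamma_0$ and $\zeta_3\le\sqrt m\,\|\Sigma^{-1}\|_{op}^{3/2}\gamma_3$.
\end{proof}

\subsection{Small and large differences}

For the rest of this section we work under the assumptions of Proposition \ref{prop:core}. The first of them gives
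\begin{equation}\label{eq:Gsplit}
\E\int G_y\1\{G_y>\beta\}\,\lambda(\dint y)\le\beta,\qquad\E\int G_y^2\1\{G_y\le\beta\}\,\lambda(\dint y)\le\beta^2.
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. With $\sym$ denoting the symmetric part of a matrix, define for $\kappa\in(0,1]$
$$
X^\kappa:=\int\chi(r_x/\kappa)\sym(u_x\otimes z_x)\,\lambda(\dint x)-\E\int\chi(r_x/\kappa)\sym(u_x\otimes z_x)\,\lambda(\dint x),
$$
and let $X^*:=\sup_{\kappa\in(0,1]}\|X^\kappa\|_{HS}$.

\begin{lemm}\label{lem:small}
\begin{itemize}
\item[(a)] Let $f$ be a $C^1$-map from $\R^{2m}$ to a separable Hilbert space with $f(0)=0$ and $\|f'(w)\|_{op}\le\ell\|w\|$. Then $X:=\int f(w_x)\,\lambda(\dint x)$ satisfies $\E\|X-\E X\|\le6\ell\beta$.
\item[(b)] We have $\sup_\kappa\|D_yX^\kappa\|_{HS}\le CG_y$ and $\E X^*\le C\beta$.
\end{itemize}
\end{lemm}

\begin{proof}
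(a) Since $\|f(w)\|\le\ell\|w\|^2$, the functional $X$ is integrable. Integrating $f'$ along the segment from $w_x$ to $w_x+D_yw_x$ gives $\|D_yX\|\le\ell G_y$. Now use Proposition \ref{prop:max} with $n=1$, together with \eqref{eq:Gsplit}.

(b) For $w=(z,u)$ let $f_\kappa(w):=\chi(\|w\|/\kappa)\sym(u\otimes z)$. Its derivative in $w$ vanishes for $\kappa<\|w\|/2$ and satisfies $\|\partial_\kappa f_\kappa'(w)\|_{op}\le C\,\1\{\|w\|/2\le\kappa\le\|w\|\}$. Let $0=\kappa_0<\kappa_1<\dots<\kappa_n\le1$, and put $f_0:=0$ and $X^0:=0$. Then $\sum_i\|f'_{\kappa_i}(w)-f'_{\kappa_{i-1}}(w)\|_{op}\le C\|w\|$, and as in (a) we obtain
$$
\sum_{i=1}^n\|D_y(X^{\kappa_i}-X^{\kappa_{i-1}})\|_{HS}\le CG_y.
$$
This contains the first assertion. Proposition \ref{prop:max} gives $\E\max_i\|X^{\kappa_i}\|_{HS}\le C\beta$. Since $X^\kappa$ is continuous in $\kappa$, monotone convergence completes the proof.
\end{proof}

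We turn to the large differences. For $\kappa\in(0,1]$ put
$$
\bar u^\kappa_x:=(1-\chi(r_x/\kappa))u_x,\qquad Q(\kappa):=\max\{\beta/\kappa,(\beta/\kappa)^{1+\alpha/2}\}.
$$

\begin{lemm}\label{lem:large}
We have $\bar u^\kappa\in L^2(\PP\otimes\lambda)$ and $D\bar u^\kappa\in L^2(\PP\otimes\lambda^2)$. The centered random vector $R^\kappa:=\delta(\bar u^\kappa)$ satisfies
$$
\E\|R^\kappa\|^2\le CQ(\kappa)\qquad\text{and}\qquad\E\int(\|u_y\|\wedge1)\|D_yR^\kappa\|\,\lambda(\dint y)\le CQ(\kappa).
$$
\end{lemm}

\begin{proof}
We drop $\kappa$ from the notation, write $\chi_x:=\chi(r_x/\kappa)$, and indicate evaluation at $\eta+\delta_y$ by a superscript $+y$. Since $(1\wedge r/\kappa)^2\le\psi(r)/\psi(\kappa)$,
\begin{equation}\label{eq:tail}
\E\int r_x^2(1\wedge r_x/\kappa)^2\,\lambda(\dint x)\le1/\psi(\kappa)\le Q.
\end{equation}
Let $\omega(r):=\kappa^{-1}(r\wedge1)(1\wedge r/\kappa)$, so that $(1\wedge r/\kappa)^2\le\omega(r)\le1/\kappa$. By \eqref{eq:Gsplit}, \eqref{eq:tail} and the Cauchy--Schwarz inequality,
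\begin{equation}\label{eq:omega}
\E\int\omega(r_x)G_x\,\lambda(\dint x)\le\frac\beta\kappa\big(1+\psi(\kappa)^{-1/2}\big)\le2Q.
\end{equation}

\emph{Step 1.} We show that $g_{x,y}:=\|D_yu_x\|\1\{r_x^{+y}>\kappa\}$ satisfies
\begin{equation}\label{eq:Bessel}
\E\int g_{x,y}^2\,\lambda^2(\dint(x,y))\le8Q.
\end{equation}
Write $\eta=\sum_i\delta_{y_i}$. By the Mecke formula, the left-hand side equals
$$
\E\int\1\{r_x>\kappa\}\sum_i\|u_x(\eta)-u_x(\eta-\delta_{y_i})\|^2\,\lambda(\dint x).
$$
Let $\iota_i$ be the indicator that $y_i$ is retained in the thinning $\eta^{(s)}$. Then
$$
P_sz_x(\eta)-P_sz_x(\eta-\delta_{y_i})=\frac1{1-s}\E\big[(\iota_i-s)\,z_x(\eta^{(s)}+\xi)\,\big|\,(y_j)_j\big].
$$
The variables $\iota_i-s$ are orthogonal and have variance $s(1-s)$. By Bessel's inequality, the squared norms of these differences sum to at most $(1-s)^{-1}P_s\|z_x\|^2$. Since $u_x=\int_0^1P_sz_x\,\dint s$, the inequalities of Minkowski and Cauchy--Schwarz give
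$$
\sum_i\|u_x(\eta)-u_x(\eta-\delta_{y_i})\|^2\le2\int_0^1(1-s)^{-1/2}P_s\|z_x\|^2\,\dint s.
$$
Moreover, $P_s\|z_x\|^2\le\kappa^2+P_s(r_x^2\1\{r_x>\kappa\})$, whence $\E[\1\{r_x>\kappa\}P_s\|z_x\|^2]\le2\,\E[r_x^2\1\{r_x>\kappa\}]$. Now \eqref{eq:Bessel} follows from \eqref{eq:tail}.

\emph{Step 2.} We have $D_y\bar u_x=(1-\chi_x^{+y})D_yu_x-u_xD_y\chi_x$ and $|D_y\chi_x|\le1\wedge Cr_{x,y}/\kappa$. If $r_x>4\kappa$ and $D_y\chi_x\ne0$, then $r_x^{+y}\le2\kappa$, and so $r_x\le2r_{x,y}$. Treating $r_x\le4\kappa$ and $r_x>4\kappa$ separately, we find
\begin{equation}\label{eq:Dubar}
\|D_y\bar u_x\|\le g_{x,y}+C(1\wedge r_x/\kappa)r_{x,y}\le Cr_{x,y}.
\end{equation}
Since $\int r_{x,y}^2\,\lambda(\dint y)\le G_x$, the bounds \eqref{eq:tail}--\eqref{eq:Bessel} imply
\begin{equation}\label{eq:H1}
\E\int\|\bar u_x\|^2\,\lambda(\dint x)+\E\int\|D_y\bar u_x\|^2\,\lambda^2(\dint(x,y))\le CQ.
\end{equation}
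By \eqref{eq:Skorohod}, $R$ is well defined and $\E\|R\|^2\le CQ$.

\emph{Step 3.} As $\|\bar u_x\|\le r_x^2/\kappa$, the pathwise formula \eqref{eq:pathwise} applies to $R$. It gives
$$
D_yR=\bar u_y+\int(D_y\bar u_x)(\eta-\delta_x)\,\eta(\dint x)-\int D_y\bar u_x\,\lambda(\dint x).
$$
We use \eqref{eq:tail} for the first term. For the second we use the Mecke formula and the inequality $\|u_y^{+x}\|\wedge1\le(r_y\wedge1)+\|D_yu_x\|$. This leads to
$$
\E\int(\|u_y\|\wedge1)\|D_yR\|\,\lambda(\dint y)\le Q+\E\int\|D_y\bar u_x\|\big(2(r_y\wedge1)+\|D_yu_x\|\big)\,\lambda^2(\dint(x,y)).
$$
We claim that the last integrand is at most
\begin{equation}\label{eq:claim}
C\big(\omega(r_x)r_{x,y}(r_y+r_{x,y})+\omega(r_y)r_{x,y}^2+\|D_y\bar u_x\|^2+g_{x,y}^2\big).
\end{equation}
If $r_x\ge\kappa/2$, then $\omega(r_x)\ge1/4$ and the claim follows from \eqref{eq:Dubar}. Suppose that $r_x<\kappa/2$ and $D_y\bar u_x\ne0$. Then $r_x^{+y}>\kappa$, so that $r_{x,y}>\kappa/2$ and $\|D_yu_x\|=g_{x,y}$. This takes care of $\|D_y\bar u_x\|\|D_yu_x\|$. If $r_y\le\kappa$, then
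$$
2\|D_y\bar u_x\|r_y\le\|D_y\bar u_x\|^2+r_y^2\le\|D_y\bar u_x\|^2+4\omega(r_y)r_{x,y}^2.
$$
If $r_y>\kappa$, then $\|D_y\bar u_x\|(r_y\wedge1)\le Cr_{x,y}\,\kappa\,\omega(r_y)\le C\omega(r_y)r_{x,y}^2$. This proves the claim. By \eqref{eq:omega}, \eqref{eq:Bessel} and \eqref{eq:H1}, the integral of \eqref{eq:claim} with respect to $\PP\otimes\lambda^2$ is at most $CQ$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}

The proof has five parts and treats both assertions together. Put $\Delta:=\dc(F,N)$ and $\eps:=M\beta$, where $M\ge1$ will be chosen at the end. We may assume that $\eps\le1/2$. No constant $C$ below depends on $M$.

In case (a), constants may depend on $\alpha$. Since $\alpha<4/3$, we can fix $\vartheta\in(1/4,1/2)$ and $b\in(0,1/14]$ such that
\begin{equation}\label{eq:nu}
\nu:=\alpha(1/2+\vartheta)(1/2+b)<1/2.
\end{equation}
For $\alpha=1$ one may take $\vartheta=1/3$ and $b=1/14$. By \eqref{eq:hyp}, the positive semi-definite matrix
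$$
T:=\E\int\psi(r_x)\,u_x\otimes u_x\,\lambda(\dint x)
$$
has trace at most one. Its eigenvalues $T_1\ge\dots\ge T_m$ thus satisfy $T_i\le1/i$. We define $\Lambda$ using a corresponding orthonormal eigenbasis $e_1,\dots,e_m$, take $h:=h^A$ as in \eqref{eq:hA}, and set $t_0:=0$.

In case (b), we let $h$ be the indicator function of a convex Borel set and set $t_0:=\eps^2$.

\medskip
\noindent\emph{Part (i): The interpolation.} For $t\in(t_0,1]$ write $\tau:=t/\eps^2$ and define the threshold
$$
\kappa_t:=\begin{cases}\eps\,\tau^{1/2+b},&t\le\eps^2,\\ \max\{\eps\,\tau^{3/7},\,t^{4/7}\},&t>\eps^2.\end{cases}
$$
The range $t\le\eps^2$ occurs only in case (a), where $1+\alpha/2\le5/3$. We have $\kappa_t\le\sqrt t$ and
\begin{equation}\label{eq:Qt}
Q(\kappa_t)\le\tau^{-20/21}\quad(t\le\eps^2),\qquad Q(\kappa_t)=\frac\beta{\kappa_t}\le\min\Big\{\frac{\tau^{-3/7}}M,\,\beta t^{-4/7}\Big\}\quad(t>\eps^2).
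\end{equation}
Integrating these powers gives
\begin{equation}\label{eq:ints}
\begin{gathered}
\int_{t_0}^1\frac{\kappa_t}{t^{3/2}}\,\dint t\le C,\qquad\int_{t_0}^1Q(\kappa_t)\log(e/t)\,\dint t\le C\eps,\\
\frac1{\sqrt t}\int_{t_0}^tQ(\kappa_s)^{1/2}\,\dint s\le C\eps\,(1\vee\tau)^{2/7}.
\end{gathered}
\end{equation}

Let $a:=1-t$ and $\sigma^2:=(1-a^2)/3$, so that $t/3\le\sigma^2\le t$. Define
$$
\rho_t:=\int_{t_0}^tR^{\kappa_s}\,\dint s,\qquad Y_t:=aF+\rho_t,\qquad B_t:=\frac1{\sigma^2}\int_{t_0}^t2(1-s)X^{\kappa_s}\,\dint s,\qquad\Theta:=\chi(24X^*).
$$
Since $\|B_t\|_{HS}\le3X^*$, we have $\|B_t\|_{HS}\le1/4$ whenever $\Theta\ne0$. We may thus define the random kernel $K_t:=\Theta\,k_{B_t}$. It is non-negative and $\E'K_t(N')=\Theta\le1$. It does not change if $B_t$ is replaced by its projection onto the Hilbert--Schmidt ball of radius $1/4$, and this projection is $1$-Lipschitz. Lemmas \ref{lem:kB} and \ref{lem:small}(b) therefore give
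\begin{equation}\label{eq:K}
\|D_yK_t\|_\varphi\le C(1\wedge G_y),\qquad\E(1-\Theta)+\E\|K_t-1\|_\varphi\le C\,\E X^*\le C\beta.
\end{equation}

Now introduce the random functions
$$
V_t(v):=\E'[h_{\sigma^2}(v+\sigma N')K_t(N')],\qquad U_t(v):=\E'V_t(v+\sigma N),
$$
and put $\Phi(t):=\E U_t(Y_t)$. By \eqref{eq:heat}, for every configuration and every $v$,
\begin{equation}\label{eq:UV}
\|\nabla V_t(v)\|+\|\nabla U_t(v)\|\le Ct^{-1/2},\qquad\|\Hess U_t(v)\|_{HS}\le Ct^{-1}.
\end{equation}
The function $U_t$ is $\Theta$ times the convolution of $h$ with the centered Gaussian law of covariance $\Gamma_t:=\sigma^2(3I+B_t)$, and $\frac{\dint}{\dint t}\Gamma_t=2a(I+X^{\kappa_t})$.

We next examine the endpoints. At $t=1$ we have $\|U_1-h_1\|_\infty\le\|K_1-1\|_\varphi$ and $Y_1=\rho_1$. The vector $\rho_1$ is centered, and $\E\|\rho_1\|^2\le C\eps$ by Lemma \ref{lem:large} and \eqref{eq:ints}. Taylor's formula for $h_1$ at the origin, \eqref{eq:heat} and \eqref{eq:K} yield
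\begin{equation}\label{eq:end1}
|\Phi(1)-\E h(N)|\le C\eps.
\end{equation}
Put $c_0:=1-(1-t_0)^2$. By dominated convergence, using the continuity of $h$ in case (a), and by \eqref{eq:K},
\begin{equation}\label{eq:end0}
\big|\Phi(t_0+)-\E h(\sqrt{1-c_0}\,F+\sqrt{c_0}\,N)\big|\le\E(1-\Theta)\le C\beta.
\end{equation}

\medskip
\noindent\emph{Part (ii): A decomposition of $\Phi'$.} Almost surely, $t\mapsto U_t(Y_t)$ is locally absolutely continuous on $(t_0,1]$. Locally in $t$, its derivative is bounded by a deterministic multiple of $1+\|F\|+\|R^{\kappa_t}\|$. By Fubini's theorem, $\Phi$ is locally absolutely continuous and may be differentiated under the expectation for almost every $t$.

Fix such a $t$, omit it from the notation, and write $\chi_x:=\chi(r_x/\kappa)$ and $\tilde u_x:=\chi_xu_x$. Then $\frac{\dint}{\dint t}Y=-F+R^\kappa=-\delta(\tilde u)$. The heat equation and Lemma \ref{lem:ibp} give
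\begin{equation}\label{eq:Phi'}
\Phi'(t)=a\,\E\langle I+X^\kappa,\Hess U(Y)\rangle_{HS}-\E\int\langle\tilde u_y,D_y(\nabla U(Y))\rangle\,\lambda(\dint y).
\end{equation}
Adding the point $y$ changes both the function $U$ and its argument, so that
\begin{align*}
D_y(\nabla U(Y))={}&\big[\nabla U^{+y}(Y+az_y+D_y\rho)-\nabla U^{+y}(Y+az_y)\big]\\
&+(\nabla D_yU)(Y+az_y)+\big[\nabla U(Y+az_y)-\nabla U(Y)\big].
\end{align*}
The three terms are bounded by $Ct^{-1}\|D_y\rho\|$, $Ct^{-1/2}(1\wedge G_y)$ and $Ct^{-1}\|z_y\|$, respectively. Moreover, $\|\tilde u_y\|\le2(\|u_y\|\wedge1)$. By Lemma \ref{lem:large} and \eqref{eq:Gsplit}, each of the three bounds times $\|\tilde u_y\|$ is integrable. Also $\tilde u=u-\bar u^\kappa$ and $D\tilde u$ are square integrable, by \eqref{eq:chaos2} and Lemma \ref{lem:large}. This justifies the use of Lemma \ref{lem:ibp}. Let $J_1$ and $J_2$ be the contributions of the first two terms to the last integral in \eqref{eq:Phi'}.

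For the third term put $v_y:=az_y/\sigma$, and note that $\|v_y\|\le4$ if $\chi_y\ne0$. Shifting the Gaussian vector in the definition of $U$ gives
$$
\nabla U(Y+az_y)=\E'[\nabla V(Y+\sigma N)\cE_{v_y}(N)],\qquad a\Hess U(Y)z=\E'[\nabla V(Y+\sigma N)\langle az/\sigma,N\rangle]
$$
for $z\in\R^m$. By \eqref{eq:iso},
$$
I+X^\kappa=\sym\bigg(\int\chi_x\,u_x\otimes z_x\,\lambda(\dint x)+\E\int(1-\chi_x)\,u_x\otimes z_x\,\lambda(\dint x)\bigg).
$$
Define a random element $Z$ and a deterministic element $\Xi$ of $L^2(\varphi;\R^m)$ by
$$
Z:=\int\chi_xu_x\cR_{v_x}\,\lambda(\dint x),\qquad\Xi:=\E\int u_x\theta_x\,\lambda(\dint x),\qquad\text{where }\theta_x:=\chi_x\cR_{v_x}-(1-\chi_x)\langle v_x,\cdot\rangle.
$$
Inserting the preceding identities into \eqref{eq:Phi'}, we arrive at $-\Phi'(t)=J_1+J_2+J_3+J_4$ with
$$
J_3:=\E\langle\nabla V(Y+\sigma N),(Z-\E Z)(N)\rangle,\qquad J_4:=\E\langle\nabla V(Y+\sigma N),\Xi(N)\rangle.
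$$

\medskip
\noindent\emph{Part (iii): Bounds for $J_1$, $J_2$ and $J_3$.} Lemma \ref{lem:large} and \eqref{eq:UV} give
$$
|J_1|\le\frac Ct\int_{t_0}^tQ(\kappa_s)\,\dint s.
$$

The second term can be written as
$$
J_2=\E\Big\langle\nabla h_{\sigma^2}(Y+\sigma N+\sigma N'),\int\chi_yu_y\,\cE_{v_y}(N)\,D_yK(N')\,\lambda(\dint y)\Big\rangle.
$$
The gradient has norm at most $Ct^{-1/2}$. By \eqref{eq:Gsplit} and \eqref{eq:K}, the points $y$ with $G_y>\beta$ contribute at most $C\beta t^{-1/2}$. Let $S:=\int u_y\otimes u_y\,\lambda(\dint y)$. The integral over the remaining points has norm at most
$$
\|S\|_{op}^{1/2}\bigg(\int\1\{G_y\le\beta\}\,\chi_y^2\,\cE_{v_y}(N)^2\,(D_yK(N'))^2\,\lambda(\dint y)\bigg)^{1/2}.
$$
By \eqref{eq:iso} and Lemma \ref{lem:small}(a), $\E\|S\|_{op}\le1+\E\|S-\E S\|_{HS}\le C$. By \eqref{eq:ER}, \eqref{eq:Gsplit} and \eqref{eq:K}, the second factor has second moment at most $C\beta^2$. Hence $|J_2|\le C\beta t^{-1/2}$.

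For $J_3$ consider the map $f(w):=\chi(\|w\|/\kappa)\,u\,\cR_{az/\sigma}$, where $w=(z,u)$, with values in $L^2(\varphi;\R^m)$. By \eqref{eq:ER},
$$
\|f'(w)\|_{op}\le C\sigma^{-2}\|w\|^2\1\{\|w\|\le2\kappa\}\le C\kappa t^{-1}\|w\|.
$$
Lemma \ref{lem:small}(a) and \eqref{eq:UV} show that $|J_3|\le C\beta\kappa_tt^{-3/2}$. Together with \eqref{eq:ints}, the three estimates yield
\begin{equation}\label{eq:J123}
\int_{t_0}^1(|J_1|+|J_2|+|J_3|)\,\dint t\le C\eps.
\end{equation}

\medskip
\noindent\emph{Part (iv): A bound for $J_4$.} Consider the measure
$$
\mu(\cdot):=\E\big[K(N')\1\{Y+\sigma N'+\sigma N''/\sqrt2\in\cdot\}\big]
$$
and the function $H(v):=\E V(Y+v)=\int h_{\sigma^2/2}(v+v')\,\mu(\dint v')$. Since $\Xi$ is deterministic,
\begin{equation}\label{eq:J4}
J_4=\E\langle\nabla H(\sigma N),\Xi(N)\rangle.
\end{equation}
In the definition of $\mu$ we successively replace $K$ by $1$, $\rho$ by $0$, and $F$ by an independent standard Gaussian vector. On a convex set, these steps cause errors of at most $\E\|K-1\|_\varphi$, $\sqrt2\,\E\|\rho\|/\sigma$ and $\Delta$, respectively. Put $c:=1-3\sigma^2/2\in[1/2,1]$. By \eqref{eq:K}, Lemma \ref{lem:large} and \eqref{eq:ints}, every convex Borel set $A'$ satisfies
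\begin{equation}\label{eq:mu}
|\mu(A')-\PP(\sqrt cN\in A')|\le\Delta_t:=\Delta+C\eps(1\vee\tau)^{2/7}.
\end{equation}
We also note that $\E\Xi(N)=0$ and that, by \eqref{eq:ER} and $\kappa^2\le t$,
\begin{equation}\label{eq:theta}
\|\theta_x\|_\varphi\le Ct^{-1/2}\,r_x\,(1\wedge r_x/\kappa).
\end{equation}

\emph{The range $t>\eps^2$.} We split the integral defining $\Xi$ according to whether $r_x>\beta$. For $r_x>\beta$ we use the triangle inequality. For $r_x\le\beta$ we use the Cauchy--Schwarz inequality and the last part of \eqref{eq:iso}. By \eqref{eq:theta} and \eqref{eq:hyp},
$$
\|\Xi\|_\varphi\le\frac C{\kappa\sqrt t}\bigg(\E\int r_x^2(r_x\wedge1)\1\{r_x>\beta\}\,\lambda(\dint x)+\Big(\E\int r_x^4\1\{r_x\le\beta\}\,\lambda(\dint x)\Big)^{1/2}\bigg)\le\frac{C\beta}{\kappa\sqrt t}.
$$
Since $h$ is an average of indicators of convex sets, \eqref{eq:mu} shows that $f(v):=\int h(v+v')\,\mu(\dint v')-h_c(v)$ is bounded by $\Delta_t$. We have $H=h_{1-\sigma^2}+f_{\sigma^2/2}$, and $\|\nabla f_{\sigma^2/2}\|\le C\Delta_tt^{-1/2}$ by \eqref{eq:heat}. By \eqref{eq:heat} and the Gaussian Poincar\'e inequality, $\nabla h_{1-\sigma^2}(\sigma N)$ lies within $C\sqrt t$ of its mean in $L^2$. As $\Xi(N)$ is centered, \eqref{eq:J4} gives
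$$
|J_4|\le\frac{C\beta}{\kappa_t}\Big(1+\frac{\Delta_t}t\Big).
$$
Using \eqref{eq:Qt}, we conclude that
\begin{equation}\label{eq:J4large}
\int_{\eps^2}^1|J_4|\,\dint t\le C\beta+\frac CM\int_1^\infty\tau^{-10/7}(\Delta+\eps\tau^{2/7})\,\dint\tau\le C\eps+\frac{C\Delta}M.
\end{equation}

\emph{The range $t\le\eps^2$ in case (a).} Every translate of $(A+\eps\cB)\setminus A$ is a difference of two nested convex sets. By \eqref{eq:mu} and Lemma \ref{lem:smooth}, its $\mu$-measure is at most $C(\Delta+\eps)$. So \eqref{eq:gradh} implies
\begin{equation}\label{eq:gradH}
\sup_v\|\Lambda^{-1}\nabla H(v)\|\le C(\Delta+\eps)/\eps.
\end{equation}

It remains to estimate $\Lambda\Xi$. Let $v\in\R^m$ and $\ell>0$. Write $v=v'+v''$, where $v'$ is the projection of $v$ onto the span of those $e_i$ with $T_i>\ell$. Using \eqref{eq:iso} for $v'$ and the definition of $T$ for $v''$, we obtain
$$
\E\int\langle v,u_x\rangle^2\1\{\psi(r_x)>\ell\}\,\lambda(\dint x)\le2\|v'\|^2+\frac2\ell\langle v'',Tv''\rangle=2\sum_i\langle v,e_i\rangle^2(1\wedge T_i/\ell).
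$$
Multiply by $2\vartheta\ell^{2\vartheta-1}$ and integrate over $\ell>0$. Since $T_i\le1/i$,
$$
\E\int\langle v,u_x\rangle^2\psi(r_x)^{2\vartheta}\,\lambda(\dint x)\le\frac2{1-2\vartheta}\sum_i\langle v,e_i\rangle^2T_i^{2\vartheta}\le C\|\Lambda^{-1}v\|^2.
$$
We apply this with $v=\Lambda e$ for unit vectors $e$. The Cauchy--Schwarz inequality then gives, pointwise on $\R^m$,
$$
\|\Lambda\Xi\|^2\le C\,\E\int\1\{r_x>0\}\,\theta_x^2\,\psi(r_x)^{-2\vartheta}\,\lambda(\dint x).
$$
By \eqref{eq:nu} we have $\alpha(1+2\vartheta)\le2$, and hence $(1\wedge r/\kappa)^2\le(\psi(r)/\psi(\kappa))^{1+2\vartheta}$. Also $1/\psi(\kappa_t)\le M^{-1}\tau^{-\alpha(1/2+b)}$. Thus \eqref{eq:theta} and \eqref{eq:hyp} lead to
$$
\|\Lambda\Xi\|_\varphi\le Ct^{-1/2}\psi(\kappa_t)^{-1/2-\vartheta}\le CM^{-1/2}t^{-1/2}\tau^{-\nu}.
$$
Combining this with \eqref{eq:J4} and \eqref{eq:gradH}, and recalling that $\nu<1/2$, we get
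\begin{equation}\label{eq:J4small}
\int_0^{\eps^2}|J_4|\,\dint t\le\frac{C(\Delta+\eps)}{\sqrt M}\int_0^1\tau^{-1/2-\nu}\,\dint\tau\le\frac{C(\Delta+\eps)}{\sqrt M}.
\end{equation}

\medskip
\noindent\emph{Part (v): The choice of $M$.} By \eqref{eq:end1}, \eqref{eq:end0}, \eqref{eq:J123}, \eqref{eq:J4large} and \eqref{eq:J4small},
$$
\big|\E h(\sqrt{1-c_0}\,F+\sqrt{c_0}\,N)-\E h(N)\big|\le C\eps+CM^{-1/2}\Delta.
$$
In case (a) we have $c_0=0$, and Lemma \ref{lem:smooth} gives $\Delta\le CM\beta+CM^{-1/2}\Delta$. In case (b) we have $c_0\le2\eps^2\le1/2$, and Lemma \ref{lem:classical} gives $\Delta\le CmM\beta+CM^{-1/2}\Delta$. We choose $M$ so large that $CM^{-1/2}\le1/2$ and solve for $\Delta$. \qed

\section{Applications}\label{sec:appl}

\subsection{Functionals in growing dimension}

\begin{proof}[Proof of Corollary \ref{cor:intensity}]
Minkowski's inequality in $L^p$ gives $\|D_xF\|_{L^{2p}}\le a\sqrt{m/s}$ and $\|D^2_{x,y}F\|_{L^{2p}}\le a\,g(x,y)\sqrt{m/s}$. Therefore
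$$
\zeta_{1,p}+\zeta_{2,p}\le2a^2b\,m\,s^{1/p-1}.
$$
For $q:=\min\{2p,3\}$ we have $q/2-1\ge1-1/p$, and hence $\zeta_3\le s(a^2m/s)^{q/2}\le a^3m^{3/2}s^{1/p-1}$. Theorem \ref{thm:main} gives the first assertion.

If $p=2$, then $\zeta_{4,q}\le(a^2m)^{q/(2q-4)}s^{-1/2}$ for all $q\in[3,4]$. The exponent $q/(2q-4)$ decreases to $5/4$ as $q$ increases to $10/3$. The second assertion thus follows from Theorem \ref{thm:q}(a).
\end{proof}

\subsection{Intrinsic volumes of Boolean models}\label{sec:Boolean}

Let $\mathcal Z$ be a stationary Boolean model in $\R^d$ with positive intensity and compact convex typical grain $Z_0$. Denote the intrinsic volumes by $V_0,\dots,V_d$. For a compact convex window $W$ with inradius $r(W)>0$ let
$$
F_W:=V_d(W)^{-1/2}\big(V_i(\mathcal Z\cap W)-\E V_i(\mathcal Z\cap W)\big)_{i=0,\dots,d},\qquad\Sigma(W):=\Cov(F_W).
$$

\begin{coro}
Let $\theta\in(0,1]$. Assume that $\E V_i(Z_0)^{2+\theta}<\infty$ for $i\in\{1,\dots,d\}$ and that $\PP(V_d(Z_0)>0)>0$. Then there are constants $c$ and $r_0$, not depending on $W$, such that
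$$
\dc(F_W,N_{\Sigma(W)})\le c\,V_d(W)^{-\theta/2}\qquad\text{whenever }r(W)\ge r_0.
$$
\end{coro}

\begin{proof}
By \cite[Theorems 3.1 and 4.1]{HLS}, $\Sigma(W)$ converges to a positive definite matrix as $r(W)\to\infty$. So $\|\Sigma(W)^{-1}\|_{op}$ is bounded for $r(W)\ge r_0$, with a suitable $r_0\ge1$.

Let $\overline V$ be the Wills functional used in \cite[Subsection 4.2]{SY}, a positive linear combination of the intrinsic volumes. We take the following facts from that subsection. First, $\overline V(W)\le cV_d(W)$ for $r(W)\ge1$. Second,
$$
\gamma_1^2+\gamma_2^2\le c\,(\E\overline V(Z_0)^2)^3\,\overline V(W)/V_d(W)^2.
$$
Third, for compact convex $K$ and $x\in\R^d$,
$$
\|D_{(x,K)}V_i(\mathcal Z\cap W)\|_{L^3}\le c\,\overline V((x+K)\cap W),\qquad\int_{\R^d}\overline V((x+K)\cap W)\,\dint x\le\overline V(K)\overline V(W).
$$
The first two facts give $\gamma_1+\gamma_2\le cV_d(W)^{-1/2}$. Since $\overline V((x+K)\cap W)\le\overline V(K)$, the first and third give
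$$
\int\E\|D_{(x,K)}F_W\|^q\,\lambda(\dint(x,K))\le c\,\E\overline V(Z_0)^q\,V_d(W)^{1-q/2},\qquad q\in[2,3].
$$
The case $q=2$ shows that the components of $F_W$ lie in $\dom D$. The case $q=2+\theta$ shows that $\zeta_3\le cV_d(W)^{-\theta/2}$. Now apply \eqref{eq:gamma1} with $\Sigma=\Sigma(W)$.
\end{proof}

\appendix
\section{Appendix: Malliavin calculus on the Poisson space}

The facts below can be found in \cite[Sections 2 and 3]{LPS} and \cite{LP}, where the inverse Ornstein--Uhlenbeck generator $L^{-1}$ and the Skorohod integral $\delta$ are also discussed. All operators act on vectors componentwise. Our results depend only on the law of $\eta$, so we assume that $\eta$ is a countable sum of Dirac measures.

The Mecke formula states that, for non-negative measurable $g$,
$$
\E\int g_x(\eta-\delta_x)\,\eta(\dint x)=\E\int g_x(\eta)\,\lambda(\dint x).
$$
In particular, an almost sure identity remains valid at $\eta+\delta_y$ for $\lambda$-almost every $y$, and at $\eta-\delta_y$ for all points $y$ of $\eta$. We use this without further comment.

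For $s\in[0,1]$ let $\eta^{(s)}$ be obtained by retaining each point of $\eta$ independently with probability $s$. Let $\xi$ be an independent Poisson process with intensity measure $(1-s)\lambda$. Then $\eta^{(s)}+\xi$ has the law of $\eta$, and one defines
\begin{equation}\label{eq:Ps}
P_sF:=\E[F(\eta^{(s)}+\xi)\mid\eta].
\end{equation}
For $F,H\in\dom D$ we have the covariance identity \cite[Theorem 20.2]{LP}
\begin{equation}\label{eq:cov}
\Cov(F,H)=\int_0^1\E\int D_xF\,P_sD_xH\,\lambda(\dint x)\,\dint s.
\end{equation}
If in addition $\E F=0$, Mehler's formula \cite[Corollary 3.3]{LPS} gives
\begin{equation}\label{eq:Mehler}
-D_xL^{-1}F=\int_0^1P_sD_xF\,\dint s,\qquad-D^2_{x,y}L^{-1}F=\int_0^1s\,P_sD^2_{x,y}F\,\dint s.
\end{equation}
For such $F$ and $H$, the chaos expansion shows that
\begin{equation}\label{eq:chaos1}
F=\delta(-DL^{-1}F),\qquad\Cov(F,H)=\E\int(-D_xL^{-1}F)\,D_xH\,\lambda(\dint x),
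\end{equation}
\begin{equation}\label{eq:chaos2}
\E\int(D_xL^{-1}F)^2\,\lambda(\dint x)\le\Var F,\qquad\E\int(D^2_{x,y}L^{-1}F)^2\,\lambda^2(\dint(x,y))\le\Var F.
\end{equation}

If $g\in L^2(\PP\otimes\lambda)$ and $Dg\in L^2(\PP\otimes\lambda^2)$, then $\delta(g)$ is defined and centered, and by \cite[Corollary 2.4]{LPS}
\begin{equation}\label{eq:Skorohod}
\E\delta(g)^2\le\E\int g_x^2\,\lambda(\dint x)+\E\int(D_yg_x)^2\,\lambda^2(\dint(x,y)).
\end{equation}
If also $g\in L^1(\PP\otimes\lambda)$, then by \cite[Theorem 3.5]{LP11}
\begin{equation}\label{eq:pathwise}
\delta(g)=\int g_x(\eta-\delta_x)\,\eta(\dint x)-\int g_x(\eta)\,\lambda(\dint x).
\end{equation}
We need integration by parts for functionals that may lie outside $\dom D$.

\begin{lemm}\label{lem:ibp}
Let $g\in L^2(\PP\otimes\lambda)$ with $Dg\in L^2(\PP\otimes\lambda^2)$, and let $H$ be a bounded Poisson functional with $\E\int|g_xD_xH|\,\lambda(\dint x)<\infty$. Then $\E[H\delta(g)]=\E\int g_xD_xH\,\lambda(\dint x)$.
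\end{lemm}

\begin{proof}
Choose sets $\XX_n\uparrow\XX$ of finite measure. For $g\1_{\XX_n}$ the identity follows from \eqref{eq:pathwise} and the Mecke formula. Let $n\to\infty$, using \eqref{eq:Skorohod} on the left-hand side and dominated convergence on the right-hand side.
\end{proof}

\end{document}
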